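\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\ord}{\mathsf{ord}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{An Elementary Multifractal Analysis of the Wiener Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan and Helfter computed the local order of the Wiener measure at critical
H\"older paths, and the Hausdorff order of the sets these paths form. We give a
short, self-contained proof of their theorem. One application of the
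Cameron--Martin formula yields both bounds on the local order, and an explicit
Cantor set takes the place of fractional Brownian motion. We also show that
their multifractal spectrum is valid on the whole space of continuous paths,
which they had left open.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A multifractal analysis sorts the points of a space by the rate at which the
mass of small balls around them decays, and then measures each class. For the
Wiener measure this decay is faster than any power of the radius, so dimensions
say nothing. Helfter \cite{Hel} introduced Hausdorff and local \emph{orders}
for such situations, and Fan and Helfter \cite{FH} used them to find the
multifractal spectrum of the Wiener measure on a natural class of H\"older
paths.

Our purpose is to give a simpler proof of the main result of \cite{FH}, stated
below as Theorem~\ref{thm:main}. The whole proof is in
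Sections~\ref{sec:local} and~\ref{sec:haus}. Its only outside ingredients are
the Cameron--Martin formula and the optional stopping theorem.
Section~\ref{sec:spec} derives the spectrum, extends it to all continuous paths
and treats fractional Brownian centers. Section~\ref{sec:quest} records a
question. The general Frostman lemma, which is the other subject of \cite{FH},
is independent of these results and is not discussed here.

\subsection{Local and Hausdorff orders}

Let $\Omega$ be the space of continuous functions $\omega:[0,1]\to\mathbb R$
with $\omega(0)=0$, under the uniform norm $\|\cdot\|$. Write $B(\omega,r)$ for
its open balls and $W$ for the Wiener measure, and put
\[
\varphi(\omega,r):=-\log W(B(\omega,r)).
\]
The \emph{lower and upper local orders} of $W$ at $\omega$ are
\[
\underline{\ord}_{\loc}W(\omega):=\liminf_{r\to0}\frac{\log\varphi(\omega,r)}{\log(1/r)},
\qquad
\overline{\ord}_{\loc}W(\omega):=\limsup_{r\to0}\frac{\log\varphi(\omega,r)}{\log(1/r)}.
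\]
If they agree, their value is written $\ord_{\loc}W(\omega)$.

For $s>0$, let $h_s(r):=\exp(-r^{-s})$, with $h_s(0)=0$, and let
\[
\mathcal H^{h_s}(A):=\lim_{\delta\to0}\ \inf\Big\{\sum_k h_s(\diam U_k):\
A\subset\bigcup_kU_k,\ \diam U_k\le\delta\Big\}
\]
be the associated Hausdorff outer measure. The \emph{Hausdorff order} of a
nonempty set $A\subset\Omega$ is
$\ord_HA:=\inf\{s>0:\mathcal H^{h_s}(A)=0\}$, and $\ord_H\emptyset:=-\infty$.

\subsection{The spectrum of the Wiener measure}

Given $n\ge1$, we call $\{i/n:0\le i\le n\}$ the \emph{grid} and the intervals
$[\frac{i-1}n,\frac in]$ its \emph{cells}. Set
\[
\Delta_i\omega:=\omega\big(\tfrac in\big)-\omega\big(\tfrac{i-1}n\big),
\qquad
Q_n(\omega):=\Big(\frac1n\sum_{i=1}^n(\Delta_i\omega)^2\Big)^{1/2}.
\]

\begin{definition}[Critical H\"older functions \cite{FH}]
For $\alpha\in(0,1)$, let $C_\alpha^-$ consist of the $\omega\in\Omega$ that
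are $\beta$-H\"older for all $0<\beta<\alpha$. Let $C_\alpha^\crit$ consist of
the $\omega\in C_\alpha^-$ with \emph{Orey exponent} $\alpha$, meaning that
$Q_n(\omega)=n^{-\alpha+o(1)}$ as $n\to\infty$.\footnote{This is the definition
of \cite[Section 4.1]{FH}, on which the proofs there are based. The factor
$1/n$ is missing from the formula displayed in the introduction of that paper.}
Put $\Omega^\crit:=\bigcup_{0<\alpha<1}C_\alpha^\crit$.
\end{definition}

Consider the level sets
$E(\xi):=\{\omega\in\Omega:\ord_{\loc}W(\omega)=\xi\}$.

\begin{theo}[Multifractal spectrum]\label{thm:spec}
The set $E(\xi)$ is empty for $\xi<2$. For $\xi\ge2$,
\[
\ord_H\big(E(\xi)\cap\Omega^\crit\big)=\ord_HE(\xi)=1+\frac\xi2 .
\]
\end{theo}

The spectrum on $\Omega^\crit$ is \cite[Theorem C]{FH}. The upper bound for
$\ord_HE(\xi)$ answers the first question raised in \cite[Section 5.1]{FH}.
The part concerning $\Omega^\crit$ follows from the main result, which is
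\cite[Theorem D]{FH}. It is stated there for $\alpha<1/2$, where the maximum
below equals $2(\alpha^{-1}-1)$.

\begin{theo}[Local order of the Wiener measure]\label{thm:main}
Let $\alpha\in(0,1)$. Then
\[
\ord_{\loc}W(\omega)=\max\{2,\,2(\alpha^{-1}-1)\}
\quad\text{for all }\omega\in C_\alpha^\crit,
\qquad\text{and}\qquad
\ord_HC_\alpha^\crit=\alpha^{-1}.
\]
Moreover, the minimum of $\underline{\ord}_{\loc}W$ over $\Omega$ is $2$.
\end{theo}

We also recover \cite[Theorem E]{FH} in a few lines.

\begin{theo}[Fractional Brownian centers]\label{thm:fbm}
If $B^H$ is a fractional Brownian motion with Hurst parameter $H\in(0,1)$, then
$\ord_{\loc}W(B^H)=\max\{2,\,2(H^{-1}-1)\}$ almost surely.
\end{theo}

\subsection{Earlier work and the present proof}

In \cite{FH}, the local order is found by comparing balls with
finite-dimensional cylinders, using Brownian bridges and the
Kolmogorov--Smirnov law. The Hausdorff order is bounded from below with the law
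of fractional Brownian motion. This requires the Orey exponent of that process
(obtained by hypercontractivity), its small ball estimates, the theorem of
Dereich and Lifshits on randomly centered balls \cite{DL}, and the comparison
of local and Hausdorff scales in \cite{Hel}. Two observations replace all of
these.

The first is that $\omega$ minus its polygonal interpolation vanishes on the
grid. On a ball around this difference, the Cameron--Martin density of the
interpolation is therefore controlled pointwise from both sides
(Lemma~\ref{lem:shift}). Shifting balls by the Cameron--Martin formula is a
classical method; see \cite{dA,KLL} and \cite[Lemma 5.3]{VZb}. In particular,
the upper bound in Proposition~\ref{prop:local}(i) is essentially in
\cite[Section 4.1]{VZa}. The Cauchy--Schwarz step involving $Q_n$, and the
proof of the second inequality in Lemma~\ref{lem:two}, follow the cylinder
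estimates of \cite[Section 4.4]{FH}.

The second is that a row of disjoint bumps, with widths $j^{-1+o(1)}$ and
arbitrary signs, always defines a critical H\"older function
(Proposition~\ref{prop:cantor}). Signed bumps, like the counting argument of
Proposition~\ref{prop:cover}, go back to Kolmogorov and Tikhomirov \cite{KT},
and Helfter \cite{Hel} embeds Cantor sets in H\"older balls to find their
Hausdorff order. The point here is that one count of the wide bumps gives both
the Orey exponent of every path and the order of the set.

\section{Local order of the Wiener measure}\label{sec:local}

\subsection{Removing the polygonal interpolation}

The Cameron--Martin formula \cite{CM} states that, if $g\in\Omega$ is
absolutely continuous with $g'\in L^2$ and $A\subset\Omega$ is Borel, then
\begin{equation}\label{eq:CM}
W(g+A)=\int_A\exp\Big(-\frac12\int_0^1g'(t)^2\,dt-\int_0^1g'(t)\,dx(t)\Big)\,dW(x).
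\end{equation}
Let $\omega_n$ be the function that equals $\omega$ on the grid and is affine
on each cell.

\begin{lemma}\label{lem:shift}
For all $\omega\in\Omega$, $n\ge1$ and $r>0$ there is $\theta\in[-2r,2r]$ such
that
\[
\varphi(\omega,r)=\varphi(\omega-\omega_n,r)
+n^2Q_n(\omega)\big(\tfrac12Q_n(\omega)+\theta\big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:CM} with $g=\omega_n$ and $A=B(\omega-\omega_n,r)$, so that
$g+A=B(\omega,r)$. The exponent is
\[
-\tfrac12n^2Q_n(\omega)^2-n\sum_{i=1}^n\Delta_i\omega\,\Delta_ix .
\]
Since $\omega-\omega_n$ vanishes on the grid, every $x\in A$ satisfies
$|\Delta_ix|\le2r$. By Cauchy--Schwarz, the second term is then at most
$2rn\sum_i|\Delta_i\omega|\le2rn^2Q_n(\omega)$ in absolute value.
\end{proof}

We also need two standard bounds.

\begin{lemma}\label{lem:two}
For $0<r\le1/2$ and every $\omega\in\Omega$,
\[
\varphi(0,r)\le\frac{\pi^2}{8r^2}
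\qquad\text{and}\qquad
\varphi(\omega,r)\ge\frac12\Big\lfloor\frac1{4r^2}\Big\rfloor\log\frac\pi2 .
\]
\end{lemma}

\begin{proof}
Under $W$, the process $e^{\pi^2t/(8r^2)}\cos(\pi x(t)/(2r))$ is a bounded
martingale on $[0,1]$. It starts at $1$ and vanishes when $|x(t)|=r$. Stopping
it when $|x|$ first reaches $r$, or at time $1$ if this does not happen, gives
$1\le e^{\pi^2/(8r^2)}\,W(B(0,r))$.

Next let $n=\lfloor1/(4r^2)\rfloor$. The increments $\Delta_ix$ are independent,
with densities at most $\sqrt{n/(2\pi)}$. On $B(\omega,r)$ each is confined to
an interval of length $4r$. Hence
$W(B(\omega,r))\le\big(4r\sqrt{n/(2\pi)}\big)^n\le(2/\pi)^{n/2}$.
\end{proof}

\subsection{Bounds from the H\"older and Orey exponents}

For both bounds we choose $n$ so that the increments of $\omega$ are roughly of
size $r$. The last term in Lemma~\ref{lem:shift} is then roughly $n^2r^2$.

\begin{proposition}\label{prop:local}
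Let $\omega\in\Omega$ and $\beta,\gamma\in(0,1)$.
\begin{enumerate}
\item[\rm(i)] If $\omega$ is $\beta$-H\"older, then
$\overline{\ord}_{\loc}W(\omega)\le\max\{2,\,2(\beta^{-1}-1)\}$.
\item[\rm(ii)] If $Q_n(\omega)\ge n^{-\gamma}$ for all large $n$ that are
powers of $2$, then $\underline{\ord}_{\loc}W(\omega)\ge2(\gamma^{-1}-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $M>0$ be a $\beta$-H\"older constant for $\omega$. For small $r$, take
$n=\lceil(M/r)^{1/\beta}\rceil$. Then $\omega$ oscillates by at most $r$ on
each cell, so $Q_n(\omega)\le r$ and $\|\omega-\omega_n\|\le r$. In particular
$B(\omega-\omega_n,2r)\supset B(0,r)$. Lemma~\ref{lem:shift} with radius $2r$
and Lemma~\ref{lem:two} give
\[
\varphi(\omega,2r)\le\varphi(0,r)+\tfrac92n^2r^2=O\big(r^{-2}+r^{2-2/\beta}\big).
\]

(ii) For small $r$, let $n$ be the largest power of $2$ with
$n\le(8r)^{-1/\gamma}$. Then $Q_n(\omega)\ge8r$. As $\varphi\ge0$,
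Lemma~\ref{lem:shift} gives
\[
\varphi(\omega,r)\ge n^2\cdot8r\,(4r-2r)=16n^2r^2\ge4\,(8r)^{-2/\gamma}r^2.
\qedhere
\]
\end{proof}

\section{Hausdorff order of the critical H\"older functions}\label{sec:haus}

Fix $\alpha\in(0,1)$.

\subsection{Upper bound by counting}

\begin{proposition}\label{prop:cover}
We have $\ord_HC_\alpha^-\le\alpha^{-1}$.
\end{proposition}

\begin{proof}
Given $s>1/\alpha$, pick $\beta\in(1/s,\alpha)$. Let $K_M$ be the set of paths
with $\beta$-H\"older constant at most $M$, and put $r=Mn^{-\beta}$. For
$\omega\in K_M$, the integers $\lfloor\omega(i/n)/r\rfloor$, $0\le i\le n$,
start at $0$ and move by at most $1$ at each step. So they form one of $3^n$
sequences. Two paths of $K_M$ with the same sequence are within $r$ of each
other on the grid, hence within $3r$ everywhere. Since $\beta s>1$, we have
$3^nh_s(3Mn^{-\beta})\to0$ as $n\to\infty$. Thus $\mathcal H^{h_s}(K_M)=0$, and
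$C_\alpha^-\subset\bigcup_{M\in\mathbb N}K_M$ is null as well.
\end{proof}

\subsection{Lower bound by a Cantor set}

Choose disjoint open intervals $I_j\subset(0,1)$, $j\ge2$, of lengths
$\ell_j=c/(j\log^2j)$, where $c>0$ is small enough for them to fit. All we use
about these lengths is that
\begin{equation}\label{eq:N}
N(\delta):=\#\{j:\ell_j\ge\delta\}=\delta^{-1+o(1)}\qquad(\delta\to0).
\end{equation}
For a sequence $\sigma=(\sigma_j)$ of signs $\pm1$, define
\[
\omega_\sigma(t):=
\begin{cases}
\sigma_j\,\dist(t,\partial I_j)^\alpha&\text{if }t\in I_j,\\
0&\text{if }t\notin\bigcup_jI_j,
\end{cases}
\]
and let $K$ be the set of all the $\omega_\sigma$.

\begin{proposition}\label{prop:cantor}
We have $K\subset C_\alpha^\crit$ and $\ord_HK\ge\alpha^{-1}$.
\end{proposition}

\begin{proof}
\emph{H\"older exponent.} If $t,t'$ lie in the same $I_j$, then
$|\omega_\sigma(t)-\omega_\sigma(t')|\le|t-t'|^\alpha$, because
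$u\mapsto u^\alpha$ is increasing and subadditive. Otherwise the segment
joining them contains a point outside $\bigcup_jI_j$, so $|\omega_\sigma(t)|$
and $|\omega_\sigma(t')|$ are both at most $|t-t'|^\alpha$. Thus
$\omega_\sigma$ is $\alpha$-H\"older with constant $2$, and
$Q_n(\omega_\sigma)\le2n^{-\alpha}$.

\smallskip
\emph{Orey exponent.} Suppose that $\ell_j\ge4/n$. The first grid point in
$\overline{I_j}$ is at some distance $u<1/n$ from the left endpoint, and the
cell starting there lies in the left half of $\overline{I_j}$. By concavity,
the increment of $\omega_\sigma$ on this cell has absolute value
\[
(u+1/n)^\alpha-u^\alpha\ge(2^\alpha-1)\,n^{-\alpha}.
\]
Different $j$ give different cells, so by \eqref{eq:N},
\[
Q_n(\omega_\sigma)^2\ge\frac{N(4/n)}n\,(2^\alpha-1)^2n^{-2\alpha}=n^{-2\alpha+o(1)}.
\]
Hence $\omega_\sigma\in C_\alpha^\crit$.

\smallskip
\emph{Hausdorff order.} Let $0<s<1/\alpha$, and take the signs independent and
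uniform. If $\sigma_j\ne\sigma'_j$, then $\omega_\sigma$ and $\omega_{\sigma'}$
differ by $2(\ell_j/2)^\alpha$ at the midpoint of $I_j$. So, if $U$ has
diameter $d>0$, all the paths of $K\cap U$ have the same sign on each $I_j$
with $\ell_j\ge2d^{1/\alpha}$. By \eqref{eq:N}, the set
$\{\sigma:\omega_\sigma\in U\}$ is therefore contained in an event of
probability
\[
2^{-N(2d^{1/\alpha})}\le h_s(d),
\]
as soon as $d$ is small in terms of $s$ and $\alpha$. If $d=0$, this set has at
most one element and has probability $0$. By the union bound, every countable
cover of $K$ by small enough sets $U_k$ satisfies $\sum_kh_s(\diam U_k)\ge1$.
Thus $\mathcal H^{h_s}(K)\ge1$ for all $s<1/\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Lemma~\ref{lem:two} shows that $\underline{\ord}_{\loc}W\ge2$ on $\Omega$, with
equality at $\omega=0$. If $\omega\in C_\alpha^\crit$, then
Proposition~\ref{prop:local} applies with every $\beta\in(0,\alpha)$ and every
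$\gamma\in(\alpha,1)$. Letting $\beta,\gamma\to\alpha$ gives
$\ord_{\loc}W(\omega)=\max\{2,\,2(\alpha^{-1}-1)\}$. Finally
$K\subset C_\alpha^\crit\subset C_\alpha^-$, so
Propositions~\ref{prop:cover} and~\ref{prop:cantor} give
$\ord_HC_\alpha^\crit=\alpha^{-1}$. \qed

\section{Multifractal spectrum and fractional Brownian centers}\label{sec:spec}

\subsection{Level sets in the whole space}

The next proposition is needed only to pass from $\Omega^\crit$ to $\Omega$ in
Theorem~\ref{thm:spec}. The idea of turning Gaussian ball estimates into
entropy estimates is due to Kuelbs and Li \cite{KL}. Here it can be carried out
by counting level crossings.

\begin{proposition}\label{prop:whole}
For $\xi\ge2$, the set
$L:=\{\omega\in\Omega:\underline{\ord}_{\loc}W(\omega)\le\xi\}$ has Hausdorff
order at most $1+\xi/2$.
\end{proposition}

\begin{proof}
Fix $\eta>\xi$ and let $A_r:=\{\omega:\varphi(\omega,r)\le r^{-\eta}\}$. As
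$\varphi(\omega,\cdot)$ is nonincreasing, each $\omega\in L$ belongs to
$A_{2^{-k}}$ for infinitely many $k$. We now cover $A_r$, using the grid with
$n=\lfloor2r^{-\eta-2}\rfloor+1$.

Suppose that $\omega\in A_r$ has increments of absolute value at least $3r$ on
$m\ge1$ nonoverlapping intervals of total length $T$. For $x\in\Omega$, add up
the increments of $x$ on these intervals, each multiplied by the sign of the
corresponding increment of $\omega$. Under $W$ this sum is a centered Gaussian
of variance $T$, and on $B(\omega,r)$ it exceeds $mr$. The Gaussian tail bound
gives $m^2r^2/(2T)\le\varphi(\omega,r)\le r^{-\eta}$, whence
\begin{equation}\label{eq:cross}
m^2<nT.
\end{equation}
The case $m=1$ shows that $\omega$ oscillates by less than $3r$ on every cell.

Put $\tau_0=0$. As long as such a time exists, let $\tau_j$ be the first
$t\in(\tau_{j-1},1]$ with $|\omega(t)-\omega(\tau_{j-1})|=3r$, and let $e_j$ be
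the sign of this increment. By \eqref{eq:cross} with $T\le1$, there are fewer
than $\sqrt n$ such times. So the word $(\lceil n\tau_j\rceil,e_j)_{j\ge1}$
takes at most $(2n+1)^{\sqrt n}$ values. This word determines the number
\[
3r\sum_{j\ge1:\ \tau_j\le i/n}e_j ,
\]
which is within $3r$ of $\omega(i/n)$. It therefore determines $\omega$ up to a
uniform error $6r$. Thus $A_r$ is covered by
$\exp\big(O(r^{-1-\eta/2}\log(1/r))\big)$ sets of diameter at most $12r$.

If $s>1+\eta/2$, the product of this number and $h_s(12r)$ is summable along
$r=2^{-k}$. Since $L\subset\bigcup_{k\ge k_0}A_{2^{-k}}$ for every $k_0$, we
get $\mathcal H^{h_s}(L)=0$. Now let $\eta$ decrease to $\xi$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:spec} and \ref{thm:fbm}}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Theorem~\ref{thm:main} shows that $E(\xi)$ is empty for $\xi<2$. For $\xi\ge2$
and $\alpha^{-1}=1+\xi/2$, it gives
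\[
C_\alpha^\crit\subset E(\xi)\cap\Omega^\crit\subset C_\alpha^- .
\]
By Section~\ref{sec:haus}, all three sets have Hausdorff order $\alpha^{-1}$.
So does $E(\xi)$, by Proposition~\ref{prop:whole}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fbm}]
The increment $B^H_t-B^H_{t'}$ has the law of $|t-t'|^HZ$, where $Z$ is a
standard Gaussian. By Kolmogorov's continuity criterion, $B^H\in C_H^-$ almost
surely. By convexity of $u\mapsto u^{-1/4}$,
\[
\mathbb E\big[Q_n(B^H)^{-1/2}\big]
\le\frac1n\sum_{i=1}^n\mathbb E\big[|\Delta_iB^H|^{-1/2}\big]
=n^{H/2}\,\mathbb E\big[|Z|^{-1/2}\big]<\infty.
\]
For $\gamma\in(H,1)$, Markov's inequality yields
$\mathbb P(Q_n(B^H)<n^{-\gamma})=O(n^{(H-\gamma)/2})$, which is summable along
the powers of $2$. By the Borel--Cantelli lemma, $B^H$ almost surely satisfies
the hypothesis of Proposition~\ref{prop:local}(ii) for all rational
$\gamma\in(H,1)$. We conclude by Proposition~\ref{prop:local} and
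Lemma~\ref{lem:two}, as for Theorem~\ref{thm:main}.
\end{proof}

\section{A remaining question}\label{sec:quest}

Lemma~\ref{lem:shift} uses two features of the setting: the Cameron--Martin
density of a polygonal path is an explicit function of the increments on the
grid, and the uniform norm controls these increments. The problems posed in
\cite[Sections 5.2 and 5.3]{FH}, on fractional Brownian laws and on $L^p$
norms, are not addressed by it.

\begin{question}
Is there an equally direct substitute for Lemma~\ref{lem:shift} when $W$ is
replaced by the law of a fractional Brownian motion?
\end{question}

\end{document}
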